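\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\below}{\sqsubseteq}
\newcommand{\cat}{\mathbf}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CPO}{\mathbf{CPO}}
\newcommand{\qSet}{\mathbf{qSet}}
\newcommand{\qPOS}{\mathbf{qPOS}}
\newcommand{\qCPO}{\mathbf{qCPO}}
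\newcommand{\mCPO}{\mathbf{mCPO}}
\newcommand{\FdAlg}{\mathbf{FdAlg}}
\newcommand{\FdCP}{\mathbf{FdCP}}
\newcommand{\Conv}{\mathbf{mConv}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\qVal}{\mathrm{qVal}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\test}[1]{\langle #1\rangle}

\allowdisplaybreaks

\title{The probabilistic power domain problem for quantum cpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the category of quantum cpos has no probabilistic power domain. However a fair coin is interpreted, every commutative monad on quantum cpos or on quantum posets that places divergence below termination identifies a program that terminates with probability $1/8$ with one that terminates with probability $1/4$. The obstruction is the linearity of Weaver's quantum relations. We remove it by ordering a quantum set through its finite-dimensional representations. The resulting category is complete, cocomplete and symmetric monoidal closed, and it carries a commutative monad that extends both the Jones--Plotkin power domain of countably based domains and the quantum subdistribution monad with its L\"owner order.
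\end{abstract}

\maketitle

This paper settles the question of whether the ordered structures of noncommutative mathematics introduced by Kornell, Lindenhovius and Mislove support probability. A \emph{quantum set} $\X$ is a set of nonzero finite-dimensional Hilbert spaces, its atoms, and it stands for the von Neumann algebra $\ell^\infty(\X)=\bigoplus_X L(X)$ \cite{Kornell}. A \emph{quantum poset} is a quantum set with a partial order in the sense of Weaver \cite{Weaver}. Such an order consists of linear spaces of operators between the atoms. Quantum posets form a complete, cocomplete and symmetric monoidal closed category $\qPOS$ \cite{qPOS}. This result was the groundwork for the category $\qCPO$ of \emph{quantum cpos}, which is meant to play the part in quantum computation that cpos play in classical computation \cite{qCPO1,qCPO2}.

The category $\qCPO$ models recursion, higher-order functions, unitary gates and measurement. State preparation is not a morphism of $\qCPO$, and neither is the coin toss that results from preparing a qubit and then measuring it. Following Moggi \cite{Moggi}, one expects to add these by means of a strong monad. The monad should be commutative, because independent systems can be prepared in either order. Its existence is left open in \cite{qCPO2}, where it is proposed as the route to models of the quantum lambda calculus and of Quantum FPC in quantum cpos.

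There is good evidence for such a monad on both sides. In the absence of order, there is a quantum subdistribution monad on the category $\qSet$ of quantum sets, whose Kleisli morphisms are the normal completely positive subunital maps \cite{Westerbaan,ChoWesterbaan,qCPO2}. These maps form cpos under the L\"owner order, in which $\varphi\leq\psi$ means that $\psi-\varphi$ is completely positive \cite{Selinger,Cho}. In the absence of noncommutativity, there is the power domain $\Val$ of Jones and Plotkin \cite{JonesPlotkin,Jones}, which has commutative submonads that are adequate for probabilistic languages with recursive types \cite{JLMZ}. Moreover, quantum languages with recursion and measurement do have models of other kinds \cite{PSV,ClairambaultDeVisme,JKLMZ,TsukadaAsada,Orchestras}.

One difficulty is visible in \cite[Example 8.4]{qPOS}: the quantum poset of real numbers orders observables by Olson's spectral order \cite{Olson} and not by the L\"owner order. This speaks against the most obvious candidate for a power domain, but it leaves room for a monad with larger values or with a different order. Our first theorem excludes all candidates.

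Let $T$ be a strong monad, and let $\mathbf 2$ be the trivially ordered set of bits. A \emph{coin} is any morphism $\gamma\colon\mathbf 1\to T(\mathbf 2)$. We write $a*b$ for the computation that tosses $\gamma$ and then continues as $a$ or as $b$, according to the outcome.

\begin{theorem*}
Let $T$ be a commutative monad on $\qPOS$ or on $\qCPO$, and let $\gamma$ be a coin. For all $x,y\colon\mathbf 1\to T(\Y)$ with $x\below y$,
\[
((x*x)*(y*x))*((x*x)*(x*x))\;=\;((x*x)*(y*x))*((y*x)*(x*x)).
\]
\end{theorem*}

\noindent If $x$ denotes divergence, $y$ denotes termination and $\gamma$ denotes a fair coin, then the two sides denote programs that terminate with probabilities $1/8$ and $1/4$. No model of this kind is therefore computationally adequate. The theorem makes no assumption about the interpretation of qubits, and it imposes no equations on the coin. It holds for every strong monad in which two tosses of $\gamma$ commute with each other. It also holds on every full monoidal subcategory that contains the finite quantum posets (Theorem \ref{thm:monad}), so it cannot be avoided by passing to a well-behaved class of quantum domains that includes the finite ones.

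For intuition, let $P$ be a line in $\CC^2$, and let $\test P$ be the program that measures whether a qubit lies in $P$, terminating if it does and diverging if it does not. If $P$ and $Q$ are orthogonal, then an even mixture of $\test P$ and $\test Q$ is independent of the qubit. We show that in a quantum poset the same is true of \emph{any} two distinct lines. The reason is that the identity is the sum of the two oblique projections determined by $P$ and $Q$, and Weaver's relations are closed under sums. We then compare three lines in the plane, the standard witness to the failure of distributivity in quantum logic \cite{BirkhoffVonNeumann}. The same argument shows how little of convexity survives.

\begin{theorem*}
Let a quantum poset be equipped with monotone operations of convex combination. If $x\below y$, then $(1-p)x+py$ does not depend on $p\in(0,1)$. If there is a least point $\bot$ and every $y$ is the supremum of the sequence $2^{-n}\bot+(1-2^{-n})y$, then $(1-p)x+py=x\vee y$ for all $x$ and $y$ and all $p\in(0,1)$.
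\end{theorem*}

\noindent The second hypothesis says that tossing a coin until it shows heads has no effect. In its presence, probabilistic choice on a quantum poset is just nondeterministic choice.

The fault lies with the notion of order, and quantum sets themselves can be retained. For a quantum set $\X$ and a finite-dimensional Hilbert space $H$, let $\X(H)$ be the set of unital normal representations of $\ell^\infty(\X)$ on $H$. A quantum partial order on $\X$ induces a partial order on each set $\X(H)$. We keep these partial orders and drop the requirement that they come from linear spaces of operators.

\begin{definition*}
A \emph{matricial cpo} is a quantum set $\X$ with a complete partial order on each set $\X(H)$, such that unitary conjugation is monotone and such that $\pi_1\oplus\pi_2\leq\rho_1\oplus\rho_2$ if and only if $\pi_1\leq\rho_1$ and $\pi_2\leq\rho_2$.
\end{definition*}

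\begin{theorem*}
The category $\mCPO$ of matricial cpos is complete, cocomplete and symmetric monoidal closed, and it contains $\qSet$ and $\CPO$ as full monoidal subcategories. It carries a commutative monad $\qVal$ with the following properties.
\begin{enumerate}
\item The Kleisli morphisms between quantum sets are the normal completely positive subunital maps, with their usual composition and tensor product and with the L\"owner order.
\item The Kleisli morphisms between countably based domains are those of the Jones--Plotkin power domain, with their usual composition and order.
\end{enumerate}
\end{theorem*}

\noindent The proof uses Day convolution on functors that preserve limits. This technique was brought to quantum semantics by Malherbe, Scott and Selinger \cite{MSS}, and order-enriched functors on categories of quantum operations appear in \cite{RennelaStaton,TsukadaAsada}. What we add is a choice of limits for which the functors are ordered quantum sets, together with the computation of the monad on quantum sets and on domains. We do not develop the semantics of a particular programming language in $\mCPO$.

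\section{Definitions and examples}

We begin by describing the order of a quantum poset in terms of representations, and we define operations on quantum posets. We use the notation of \cite{qPOS}. Thus, a binary relation $S$ on a quantum set $\Z$ is a family of subspaces $S(Z_1,Z_2)\subseteq L(Z_1,Z_2)$ indexed by pairs of atoms, and it is an order if $S\circ S\leq S$ and $S\wedge S^\dagger=I_\Z$. The functions from any quantum set to a quantum poset $(\Z,S)$ are partially ordered by
\[
F\below G\quad\Longleftrightarrow\quad G\leq S\circ F\quad\Longleftrightarrow\quad G\circ F^\dagger\leq S.
\]
This order is preserved by precomposition with functions and by postcomposition with monotone functions \cite[Lemmas 4.1, 4.2 and 4.4]{qPOS}. We write $`D$ for an ordinary set or poset $D$ regarded as a quantum one, and $\BB$ for the poset $0\sqsubset 1$. A quantum set is \emph{finite} if it has finitely many atoms. Hilbert spaces are finite-dimensional. A \emph{cpo} is a poset in which every increasing sequence has a supremum, and a map of cpos is \emph{continuous} if it is monotone and preserves these suprema.

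Let $\FdAlg$ be the category of finite-dimensional C*-algebras, including $0$, and unital $*$-homomorphisms. For a quantum set $\X$ and an object $A$ of $\FdAlg$, let $\X(A)$ be the set of unital normal $*$-homomorphisms $\ell^\infty(\X)\to A$. We abbreviate $\X(L(H))$ to $\X(H)$. The elements of $\X(\CC)$ are the \emph{points} of $\X$. We use the same symbol for a point and for its image in $\X(A)$ under the unique morphism $\CC\to A$.

By \cite[Theorem 7.4]{Kornell}, $\X(A)$ may be identified with $\qSet(\W,\X)$, where $\W$ is a finite quantum set with $\ell^\infty(\W)\cong A$. In particular, $\pi\in\X(H)$ corresponds to the function $F$ whose component $F(H,X)$ is the space of operators that intertwine $\pi$ with the irreducible representation of $\ell^\infty(\X)$ on the atom $X$. If $(\Z,S)$ is a quantum poset, then each set $\Z(A)$ is thereby ordered by $\below$.

\begin{definition}
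Let $(\Z,S)$ be a quantum poset, and let $\pi\in\Z(H)$ and $\rho\in\Z(K)$ correspond to functions $F$ and $G$. We define the subspace $S[\pi,\rho]:=(G^\dagger\circ S\circ F)(H,K)$ of $L(H,K)$.
\end{definition}

\begin{lemma}\label{lem:bimodule}
Let $(\Z,S)$ be a quantum poset.
\begin{itemize}
\item[(a)] For $\pi,\rho\in\Z(H)$, we have $\pi\below\rho$ if and only if $1_H\in S[\pi,\rho]$.
\item[(b)] If $u$ is an intertwiner from $\pi'$ to $\pi$ and $w$ is an intertwiner from $\rho$ to $\rho'$, then $w\,S[\pi,\rho]\,u\subseteq S[\pi',\rho']$.
\item[(c)] Unitary conjugation preserves $\below$. For $\pi_i,\rho_i\in\Z(H_i)$, we have $\pi_1\oplus\pi_2\below\rho_1\oplus\rho_2$ if and only if $\pi_1\below\rho_1$ and $\pi_2\below\rho_2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G\leq S\circ F$, then $I\leq G^\dagger\circ G\leq G^\dagger\circ S\circ F$. Conversely, if $I\leq G^\dagger\circ S\circ F$, then $G\leq G\circ G^\dagger\circ S\circ F\leq S\circ F$. This proves (a).

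The space $S[\pi,\rho]$ is spanned by the products $g^\dagger sf$, where $s\in S(Z_1,Z_2)$, $f$ is an intertwiner from $\pi$ to the representation on $Z_1$, and $g$ is an intertwiner from $\rho$ to the representation on $Z_2$. Since $fu$ and $gw^\dagger$ are again intertwiners, we obtain (b).

The first claim of (c) is immediate from (a) and (b). For the second, let $j_i\colon H_i\to H_1\oplus H_2$ be the inclusions, and apply (a) and (b) to the equations $1_{H_i}=j_i^\dagger j_i$ and $1_{H_1\oplus H_2}=j_1j_1^\dagger+j_2j_2^\dagger$.
\end{proof}

\begin{definition}
An $n$-ary \emph{operation} on a quantum poset $(\Z,S)$ is a family of maps $\omega\colon\Z(A)^n\to\Z(A)$ that is natural in $A\in\FdAlg$. It is \emph{monotone} if each of these maps is monotone for $\below$. Operations \emph{satisfy} an equation if they do so on every set $\Z(A)$.
\end{definition}

Points and coordinate projections are monotone operations, and monotone operations are closed under substitution. The arguments of an operation need not be compatible with each other. This is the appropriate notion for a choice between programs, because the two branches of a conditional may measure the same qubit in different bases.

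\begin{example}
The set $(`\BB)(A)$ is the lattice of projections of $A$, with its usual order \cite[Example 8.4]{qPOS}. Join and meet are monotone operations on $`\BB$.
\end{example}

\begin{lemma}\label{lem:isometry}
Every operation $\omega$ commutes with direct sums and with unitary conjugation. If an isometry $u$ is an intertwiner from $\pi_i$ to $\rho_i$ for each $i$, then it is an intertwiner from $\omega(\pi_1,\dots,\pi_n)$ to $\omega(\rho_1,\dots,\rho_n)$.
\end{lemma}

\begin{proof}
The first claim is naturality with respect to the inclusion $L(H)\oplus L(K)\to L(H\oplus K)$, the two projections of $L(H)\oplus L(K)$, and conjugation by unitaries. For the second claim, the range of $u$ reduces every $\rho_i$, and the restriction of $\rho_i$ to this range is the conjugate of $\pi_i$ by $u$. We now apply the first claim.
\end{proof}

\section{Symmetric operations}

We show that the values of certain symmetric operations on two comparable elements do not depend on how often each element occurs. Fix a quantum poset $(\Z,S)$, a Hilbert space $E$ and representations $x\below y$ in $\Z(E)$. For a subspace $P$ of a Hilbert space $H$, with orthogonal projection $p$, define $\test P\in\Z(H\otimes E)$ by
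\[
\test P(a)=p\otimes y(a)+(1-p)\otimes x(a).
\]
If $P\subseteq P'$, then $\test P\below\test{P'}$. This follows from Lemma \ref{lem:bimodule}(c) by choosing an orthonormal basis of $H$ that contains bases of $P$ and of $P'$.

\begin{lemma}\label{lem:transfer}
Let $\omega$ be a monotone $n$-ary operation on $(\Z,S)$, and let $P_1,\dots,P_n$ and $Q_1,\dots,Q_n$ be subspaces of $H$. If $v\in L(H)$ satisfies $vP_i\subseteq Q_i$ for each $i$, then
\[
v\otimes 1_E\in S\big[\omega(\test{P_1},\dots,\test{P_n}),\,\omega(\test{Q_1},\dots,\test{Q_n})\big].
\]
\end{lemma}

\begin{proof}
We may assume that $\|v\|\leq 1$. As in \cite{Halmos}, we define isometries $u,j\colon H\to H\oplus H$ by
\[
u\xi=(v\xi,(1-v^\dagger v)^{1/2}\xi),\qquad j\xi=(\xi,0),
\]
so that $v=j^\dagger u$. Since $uP_i\subseteq Q_i\oplus H$, we have $\test{uP_i}\below\test{Q_i\oplus H}$ for each $i$. By the monotonicity of $\omega$ and Lemma \ref{lem:bimodule}(a),
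\[
1\in S\big[\omega(\test{uP_1},\dots,\test{uP_n}),\,\omega(\test{Q_1\oplus H},\dots,\test{Q_n\oplus H})\big].
\]
For each $i$, the isometry $u\otimes 1_E$ is an intertwiner from $\test{P_i}$ to $\test{uP_i}$, and the isometry $j\otimes 1_E$ is an intertwiner from $\test{Q_i}$ to $\test{Q_i\oplus H}$. By Lemma \ref{lem:isometry}, they remain intertwiners after $\omega$ is applied. The adjoint of an intertwiner is an intertwiner, so the claim follows from Lemma \ref{lem:bimodule}(b).
\end{proof}

\begin{proposition}\label{prop:complement}
Let $s$ be a monotone binary operation on $(\Z,S)$, and assume that $s(x,y)$ and $s(y,x)$ are the same representation $m$. Let $P$ and $Q$ be subspaces of $H$ with $P\cap Q=0$ and $P+Q=H$. Then $s(\test P,\test Q)=1_H\otimes m$.
\end{proposition}

\begin{proof}
Write $\pi=s(\test P,\test Q)$ and $\rho=1_H\otimes m$. Since $\test 0=1_H\otimes x$ and $\test H=1_H\otimes y$, naturality gives
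\[
s(\test H,\test 0)=\rho=s(\test 0,\test H).
\]
Let $e\in L(H)$ be the idempotent with range $P$ and kernel $Q$. It maps the pair of subspaces $(P,Q)$ into $(H,0)$, and it maps $(H,0)$ into $(P,Q)$. By Lemma \ref{lem:transfer}, $e\otimes 1_E$ belongs to both $S[\pi,\rho]$ and $S[\rho,\pi]$. Similarly, $1-e$ maps $(P,Q)$ into $(0,H)$ and $(0,H)$ into $(P,Q)$, so $(1-e)\otimes 1_E$ also belongs to both. These two sets are linear subspaces, and hence both contain the identity. By Lemma \ref{lem:bimodule}(a), we have $\pi\below\rho$ and $\rho\below\pi$. Therefore, $\pi=\rho$.
\end{proof}

\begin{theorem}\label{thm:collapse}
Let $r$ and $s$ be monotone binary operations on a quantum poset $(\Z,S)$, and let $t(a,b,c)=r(s(a,b),c)$. Assume that the equations
\[
s(a,b)=s(b,a),\qquad t(a,b,c)=t(c,b,a)
\]
are satisfied. Then $t(x,y,x)=t(x,y,y)$ for all $A\in\FdAlg$ and all $x\below y$ in $\Z(A)$.
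\end{theorem}

\begin{proof}
An element of $\Z(A)$ is determined by its components in the simple summands of $A$, so we may assume that $A=L(E)$. Let $m=s(x,y)$. Let $P$, $Q$ and $R$ be the lines in $\CC^2$ spanned by $(1,0)$, $(1,1)$ and $(0,1)$, respectively. By Proposition \ref{prop:complement}, both $s(\test P,\test Q)$ and $s(\test R,\test Q)$ are equal to $1\otimes m$. Hence,
\[
r(1\otimes m,\test R)=t(\test P,\test Q,\test R)=t(\test R,\test Q,\test P)=r(1\otimes m,\test P).
\]
With respect to the decomposition $\CC^2\otimes E=E\oplus E$, we have $1\otimes m=m\oplus m$, $\test R=x\oplus y$ and $\test P=y\oplus x$. By Lemma \ref{lem:isometry}, the displayed equation reads
\[
r(m,x)\oplus r(m,y)=r(m,y)\oplus r(m,x).
\]
We compare the first summands to conclude that $r(m,x)=r(m,y)$.
\end{proof}

\section{Convex structures}

We apply Theorem \ref{thm:collapse} to convex combinations and to sums. A point $\bot$ of a quantum poset $\Z$ is \emph{least} if it is the least element of every poset $\Z(A)$.

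\begin{definition}
A \emph{convex structure} on a quantum poset is a family of monotone binary operations $(a,b)\mapsto(1-p)a+pb$, for $p\in[0,1]$, that satisfy all the equations that hold for convex combinations in real vector spaces.
\end{definition}

The algebras of classical probabilistic power domains are posets with such operations, a least element and a continuous scalar multiplication \cite{Jones,KeimelPlotkin}. Part (b) of the next theorem says that their analogues in $\qPOS$ are just semilattices.

\begin{theorem}\label{thm:convex}
Let $(\Z,S)$ be a quantum poset with a convex structure, and let $A\in\FdAlg$.
\begin{itemize}
\item[(a)] If $x\below y$ in $\Z(A)$, then $(1-p)x+py$ does not depend on $p\in(0,1)$.
\item[(b)] Assume that $\Z$ has a least point $\bot$ and that each $y\in\Z(A)$ is the supremum of the elements $2^{-n}\bot+(1-2^{-n})y$, for $n\geq 1$. Then $(1-p)a+pb$ is the supremum of $a$ and $b$ for all $a,b\in\Z(A)$ and all $p\in(0,1)$.
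\end{itemize}
\end{theorem}

\begin{proof}
For (a), write $z_p=(1-p)x+py$. If $p\leq q$, then
\[
z_p=(1-q)x+(q-p)x+py\;\below\;(1-q)x+(q-p)y+py=z_q.
\]
The operations $s(a,b)=\frac12a+\frac12b$ and $r(m,c)=\frac23m+\frac13c$ satisfy the hypotheses of Theorem \ref{thm:collapse}. We apply that theorem to $z_p\below z_q$ to find that $z_{(2p+q)/3}=z_{(p+2q)/3}$. The monotone map $p\mapsto z_p$ is therefore constant on the middle third of every subinterval of $[0,1]$. Thus, it is locally constant on $(0,1)$, and hence it is constant there.

For (b), the sequence in the hypothesis is constant by (a). It follows, again by (a), that $(1-p)\bot+py=y$ for all $y\in\Z(A)$ and all $p\in(0,1)$. Hence $b=(1-p)\bot+pb\below(1-p)a+pb$, and similarly $a\below(1-p)a+pb$. If $c$ is an upper bound of $a$ and $b$, then $(1-p)a+pb\below(1-p)c+pc=c$.
\end{proof}

\begin{example}
Part (a) cannot be extended to either endpoint. Let $D$ be the chain $0<\frac12<1$. An element of $(`D)(A)$ is a pair of projections $e_1\geq e_2$, namely the projections onto the values that are at least $\frac12$ and at least $1$, and these pairs are ordered componentwise. Define every nontrivial convex combination of $(e_1,e_2)$ and $(f_1,f_2)$ to be $(e_1\vee f_1,e_2\wedge f_2)$. This operation is monotone, idempotent, commutative and associative, so it defines a convex structure. Every nontrivial combination of the points $0$ and $1$ is the point $\frac12$. Thus, a quantum poset can record whether termination is impossible, uncertain or certain.
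\end{example}

Weighted sums and multisets of outcomes fare no better than probabilities.

\begin{proposition}
Let $+$ be a monotone, commutative and associative operation on a quantum poset $\Z$, and assume that it has a least point $\bot$ as its unit. Then $a+b$ is the supremum of $a$ and $b$ for all $a,b\in\Z(A)$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:collapse}, with $r$ and $s$ both equal to $+$ and with $x=\bot$, to find that $y=y+y$ for all $y$. Hence, $a=a+\bot\below a+b\below c+c=c$ for every upper bound $c$ of $a$ and $b$, and similarly $b\below a+b$.
\end{proof}

\section{Commutative monads}

We show that $\qCPO$ has no probabilistic power domain. We first recall the definition of this category \cite[Section 5]{qCPO1}. A sequence of functions $K_1\below K_2\below\cdots$ into a quantum poset $(\X,R)$ has \emph{limit} $K_\infty$ if $R\circ K_\infty=\bigwedge_nR\circ K_n$. A limit is in particular a supremum for $\below$, because $K\below G$ is equivalent to $G\leq R\circ K$. A \emph{quantum cpo} is a quantum poset $\X$ such that every increasing sequence in every poset $\X(H)$ has a limit. The morphisms of $\qCPO$ are the monotone functions that preserve these limits. Every finite quantum poset is a quantum cpo, and the monoidal product is that of $\qPOS$.

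Throughout this section, $\cat C$ is a full monoidal subcategory of $\qPOS$ or of $\qCPO$ that contains the finite quantum posets. We call a quantum poset \emph{elementary} if it is isomorphic to $\W$ or to $`\BB\times\W$ for some trivially ordered finite quantum set $\W$.

\begin{lemma}\label{lem:elementary}
Every monotone function from an elementary quantum poset to an object of $\cat C$ is a morphism of $\cat C$.
\end{lemma}

\begin{proof}
An increasing sequence in $\W(H)$ is constant. An increasing sequence in $(`\BB)(H)$ is an increasing sequence of projections on $H$, so it is eventually constant. A function into $`\BB\times\W$ is determined by its composites with the two projection functions, which are monotone \cite[Lemma 7.3 and Appendix B]{qPOS}. Thus, increasing sequences in $(`\BB\times\W)(H)$ are also eventually constant. The limit of such a sequence is its eventual value, and every monotone function preserves this limit.
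\end{proof}

Let $T$ be a monad on $\cat C$ with strength $\tau$. We write $\bullet$ for Kleisli composition. For a morphism $\delta\colon\X\to T(\X')$, we write
\[
\W\rtimes\delta:=\tau_{\W,\X'}\circ(I_\W\times\delta)\colon\W\times\X\to T(\W\times\X').
\]
The axioms of a strength imply that $\W\rtimes(-)$ is an endofunctor of the Kleisli category.

We now pass from effects to operations in the manner of Plotkin and Power \cite{PlotkinPower}. Fix an object $\Y$ of $\cat C$. Let $N$ be a trivially ordered finite set, and let $\gamma\colon\mathbf 1\to T(`N)$ be a morphism. If $\W$ is elementary, then $\W\times`N$ is elementary, and it is the coproduct of $N$ copies of $\W$. For a family $F=(F_i)_{i\in N}$ of morphisms $\W\to T(\Y)$, we may therefore define
\[
\omega_\gamma(F):=[F_i:i\in N]\bullet(\W\rtimes\gamma)\colon\W\to T(\Y),
\]
where we identify $\W\times\mathbf 1$ with $\W$.

\begin{lemma}\label{lem:generic}
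The maps $\omega_\gamma$ form a monotone operation on $T(\Y)$. Moreover, for all morphisms $\delta_i\colon\mathbf 1\to T(`N')$, with $i\in N$, and all maps $k\colon N\to N'$ of finite sets,
\[
\omega_{[\delta_i:i\in N]\bullet\gamma}(F)=\omega_\gamma\big((\omega_{\delta_i}(F))_{i\in N}\big),
\qquad
\omega_{T(`k)\circ\gamma}(F)=\omega_\gamma\big((F_{k(i)})_{i\in N}\big).
\]
\end{lemma}

\begin{proof}
Since $\tau$ is natural, $\omega_\gamma$ commutes with precomposition by morphisms between elementary quantum posets. In particular, it is an operation.

Let $S$ be the order of $T(\Y)$. Let $\W$ be finite and trivially ordered, and let $F_i\below G_i$ be functions $\W\to T(\Y)$. Let $J_0,J_1\colon\W\to`\BB\times\W$ be the two inclusions, so that the order of $`\BB\times\W$ is $R=I\vee(J_1\circ J_0^\dagger)$ and $J_0\below J_1$. Define functions $K_i\colon`\BB\times\W\to T(\Y)$ by $K_i\circ J_0=F_i$ and $K_i\circ J_1=G_i$. They are monotone because
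\[
K_i\circ R\circ K_i^\dagger=(K_i\circ K_i^\dagger)\vee(G_i\circ F_i^\dagger)\leq S.
\]
By Lemma \ref{lem:elementary}, they are morphisms of $\cat C$. Hence, $\omega_\gamma(K)$ is a morphism of $\cat C$, and
\[
\omega_\gamma(F)=\omega_\gamma(K)\circ J_0\;\below\;\omega_\gamma(K)\circ J_1=\omega_\gamma(G).
\]

For the first equation, we observe that
\[
[F_j:j\in N']\bullet(\W\rtimes[\delta_i:i\in N])=[\omega_{\delta_i}(F):i\in N],
\]
since the two sides agree on each copy of $\W$. We then precompose with $\W\rtimes\gamma$ and use the functoriality of $\W\rtimes(-)$. The second equation is the special case in which $\delta_i$ is the point $k(i)$ followed by the unit of $T$.
\end{proof}

Let $\mathbf 2=`\{0,1\}$ be ordered trivially, and let $\gamma\colon\mathbf 1\to T(\mathbf 2)$ be a coin. We write $a*b=\omega_\gamma(a,b)$. The result of two successive tosses is the morphism
\[
\gamma^{(2)}:=[T(`k_0)\circ\gamma,\,T(`k_1)\circ\gamma]\bullet\gamma=(\mathbf 2\rtimes\gamma)\bullet\gamma\colon\mathbf 1\to T(\mathbf 2\times\mathbf 2),
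\]
where $k_i(j)=(i,j)$.

\begin{definition}
A coin $\gamma$ \emph{commutes with itself} if $T(\sigma)\circ\gamma^{(2)}=\gamma^{(2)}$, where $\sigma$ exchanges the two factors of $\mathbf 2\times\mathbf 2$.
\end{definition}

The two sides of this equation are the composites of $\gamma\times\gamma$ with the two canonical morphisms $T(\mathbf 2)\times T(\mathbf 2)\to T(\mathbf 2\times\mathbf 2)$. Therefore, if $T$ is commutative, then every coin commutes with itself.

\begin{theorem}\label{thm:monad}
Let $\cat C$ be a full monoidal subcategory of $\qPOS$ or of $\qCPO$ that contains the finite quantum posets. Let $T$ be a strong monad on $\cat C$, and let $\gamma$ be a coin that commutes with itself. For all points $x\below y$ of any object $T(\Y)$,
\begin{equation}\label{eq:main}
((x*x)*(y*x))*((x*x)*(x*x))=((x*x)*(y*x))*((y*x)*(x*x)).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generic}, the operation $*$ is monotone, and
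\[
\omega_{\gamma^{(2)}}(F)=(F_{00}*F_{01})*(F_{10}*F_{11}).
\]
Since $\gamma$ commutes with itself, the same lemma shows that $*$ satisfies the medial law
\[
(a*b)*(c*d)=(a*c)*(b*d).
\]
We regard the point $x$ as a constant operation, and we define monotone operations
\[
s(a,b)=(x*a)*(b*x),\qquad r(m,c)=m*((c*x)*(x*x)).
\]
The medial law gives $s(a,b)=s(b,a)$. Hence, the operation
\[
t(a,b,c)=r(s(a,b),c)=((x*a)*(b*x))*((c*x)*(x*x))
\]
is symmetric in $a$ and $b$. It is also symmetric in $b$ and $c$, by the medial law applied to the four elements $x*a$, $b*x$, $c*x$ and $x*x$. It is therefore symmetric in all three arguments. By Theorem \ref{thm:collapse}, $t(x,y,x)=t(x,y,y)$, which is Equation (\ref{eq:main}).
\end{proof}

Consider a programming language with conditionals, a terminating program $\mathtt{skip}$ and a divergent program $\Omega$ of unit type, and a program $\mathtt{coin}$ that returns the bit $1$ with some probability $0<p<1$ and the bit $0$ otherwise. The quantum lambda calculus with recursion \cite{PSV} and Quantum FPC \cite{TsukadaAsada} are such languages: $\mathtt{coin}$ prepares a qubit, applies the Hadamard gate and measures. In a monadic semantics \cite{Moggi}, the unit type denotes $\mathbf 1$, the type of bits denotes $\mathbf 2$, and conditionals are interpreted by cotupling and Kleisli composition. If recursion is interpreted by least fixed points, then the denotation of $\Omega$ is below that of $\mathtt{skip}$. Computational adequacy requires, at the least, that the denotation of a closed program of unit type determine its probability of termination.

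\begin{corollary}\label{cor:adequacy}
No commutative monad on $\cat C$ provides a computationally adequate monadic semantics for such a language in which the denotation of $\Omega$ is below that of $\mathtt{skip}$.
\end{corollary}

\begin{proof}
Let $\gamma$, $x$ and $y$ be the denotations of $\mathtt{coin}$, $\Omega$ and $\mathtt{skip}$. The two sides of Equation (\ref{eq:main}) denote programs that toss the coin three times. The first terminates exactly on the outcome $010$, and the second terminates exactly on the outcomes $010$ and $100$. Their termination probabilities are $p(1-p)^2$ and $2p(1-p)^2$.
\end{proof}

Giving up commutativity does not help if the laws of probability are to hold. The Kleisli categories of the Jones--Plotkin monad and of the quantum subdistribution monad both contain the category $\cat{SubStoch}$ of finite sets and substochastic matrices. The next corollary shows that neither monad has a strong extension to $\qCPO$ that respects even the inequality $0\leq 1$.

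\begin{corollary}\label{cor:extension}
Let $T$ be a strong monad on $\cat C$. Let $\Phi$ be a functor from $\cat{SubStoch}$ to the Kleisli category of $T$ that sends each finite set $N$ to $`N$ and each function $k$ to $`k$ followed by the unit of $T$. If the $1\times 1$ matrices $0$ and $1$ satisfy $\Phi(0)\below\Phi(1)$, then $\Phi(1/8)=\Phi(1/4)$.
\end{corollary}

\begin{proof}
The functor $\Phi$ preserves coproduct inclusions, and hence it preserves cotuples. Let $\gamma$ be the image of the uniform distribution on $\{0,1\}$. Then $\gamma^{(2)}$ is the image of the uniform distribution on $\{0,1\}^2$, so $\gamma$ commutes with itself. Furthermore, $\Phi(p)*\Phi(q)=[\Phi(p),\Phi(q)]\bullet\gamma=\Phi((p+q)/2)$ for all $p,q\in[0,1]$. We apply Theorem \ref{thm:monad} to $x=\Phi(0)$ and $y=\Phi(1)$.
\end{proof}

\section{Matricial cpos}

We introduce a category of ordered quantum sets to which Proposition \ref{prop:complement} does not apply, and we describe it as a category of functors. The definition retains only Lemma \ref{lem:bimodule}(c).

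\begin{definition}\label{def:matricial}
A \emph{matricial order} on a quantum set $\X$ is a partial order $\leq$ on each set $\X(H)$ such that
\begin{itemize}
\item[(1)] conjugation by any unitary $H\to K$ is a monotone map $\X(H)\to\X(K)$;
\item[(2)] for $\pi_i,\rho_i\in\X(H_i)$, we have $\pi_1\oplus\pi_2\leq\rho_1\oplus\rho_2$ if and only if $\pi_1\leq\rho_1$ and $\pi_2\leq\rho_2$.
\end{itemize}
If each $\X(H)$ is a cpo, then $\X$ is a \emph{matricial cpo}. A function $\X\to\Y$ between matricial cpos is \emph{continuous} if each induced map $\X(H)\to\Y(H)$ is continuous. This defines the category $\mCPO$.
\end{definition}

\begin{example}
Every quantum set is a matricial cpo for the trivial orders, and this makes $\qSet$ a full subcategory of $\mCPO$. More generally, every quantum cpo is a matricial cpo for the orders $\below$, by Lemma \ref{lem:bimodule}(c). We obtain a faithful functor $\qCPO\to\mCPO$, which we do not claim to be full.
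\end{example}

\begin{example}\label{ex:effects}
By the spectral theorem, $(`[0,1])(H)$ is the set of operators $0\leq a\leq 1$ on $H$. The L\"owner order makes $`[0,1]$ a matricial cpo on which the usual convex combinations are monotone.
\end{example}

\begin{lemma}\label{lem:sums}
In a matricial cpo, $\sup_n(\pi_n\oplus\rho_n)=\sup_n\pi_n\oplus\sup_n\rho_n$ for all increasing sequences $(\pi_n)$ and $(\rho_n)$.
\end{lemma}

\begin{proof}
Conjugation by $1\oplus(-1)$ is an order automorphism that fixes each $\pi_n\oplus\rho_n$, so it fixes their supremum. This supremum is therefore of the form $\pi\oplus\rho$. By axiom (2), $\pi$ and $\rho$ are the least upper bounds of the two sequences.
\end{proof}

The category $\FdAlg$ has finite limits, and they are computed as they are for vector spaces. Finite limits in $\CPO$ are computed as they are for sets, with the componentwise order.

\begin{proposition}\label{prop:lex}
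The category $\mCPO$ is equivalent to the category of those functors $\FdAlg\to\CPO$ that preserve finite limits.
\end{proposition}

\begin{proof}
Let $\X$ be a matricial cpo. For $A\cong\bigoplus_iL(H_i)$, we give $\X(A)\cong\prod_i\X(H_i)$ the product order; by axiom (1), this order does not depend on the chosen isomorphism. Every morphism $A\to L(K)$ is unitarily equivalent to a direct sum of coordinate projections. By Lemma \ref{lem:sums}, every morphism $f\colon A\to B$ therefore induces a continuous map $\X(A)\to\X(B)$. If $f$ is injective, then each coordinate projection of $A$ occurs in some component of $f$, so this map reflects the order by axiom (2). The functor $\X(-)$ clearly preserves finite limits as a functor to $\Set$, and we conclude that it does so as a functor to $\CPO$.

Conversely, consider a functor $\FdAlg\to\CPO$ that preserves finite limits. By Proposition \ref{prop:representable}, its underlying functor to $\Set$ is isomorphic to $\X(-)$ for a quantum set $\X$. Axiom (1) holds by functoriality. Axiom (2) holds because the product $L(H_1)\oplus L(H_2)$ is the equalizer of the identity on $L(H_1\oplus H_2)$ and conjugation by $1\oplus(-1)$. Finally, by the same proposition, natural transformations correspond to continuous functions.
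\end{proof}

We now embed ordinary cpos. For a set $D$, each $\pi\in(`D)(H)$ is a direct sum of finitely many points of $D$, which we call its \emph{values}. For $U\subseteq D$, we write $\pi(U)$ for the image under $\pi$ of the indicator function of $U$. A function $`D\to\Z$ is the same thing as a map $f\colon D\to\Z(\CC)$, and we write $f\pi\in\Z(H)$ for the image of $\pi$.

\begin{proposition}\label{prop:classical}
For each cpo $D$, there is a matricial cpo $\widehat D$ with underlying quantum set $`D$ such that $\widehat D(\CC)=D$ as a cpo and such that $\mCPO(\widehat D,\Z)=\CPO(D,\Z(\CC))$ for every matricial cpo $\Z$. Hence, $D\mapsto\widehat D$ is a fully faithful left adjoint of $\Z\mapsto\Z(\CC)$.
\end{proposition}

\begin{proof}
For $\pi,\rho\in(`D)(H)$, define $\pi\preceq\rho$ if $f\pi\leq f\rho$ for every matricial cpo $\Z$ and every continuous map $f\colon D\to\Z(\CC)$. These preorders satisfy axioms (1) and (2), and $d\leq d'$ implies $d\preceq d'$.

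We claim that $\pi\preceq\rho$ implies $\pi(U)\leq\rho(U)$ for every upper set $U\subseteq D$. Let $b_1,\dots,b_k$ be the values of $\pi$ and $\rho$ that lie outside $U$, and let $U'=\{d: d\not\leq b_i\text{ for all }i\}$. The sets $U$ and $U'$ contain the same values of $\pi$ and $\rho$, and the indicator function of $U'$ is a continuous map $D\to\BB$. The claim follows by taking $\Z=`\BB$. Since every singleton is a difference of two upper sets, the claim implies that $\preceq$ is antisymmetric. It also implies that $\preceq$ agrees with $\leq$ on points.

It remains to show that for each sequence $\pi_1\preceq\pi_2\preceq\cdots$ in $(`D)(H)$, there exists $\pi\in(`D)(H)$ such that $f\pi=\sup_nf\pi_n$ for all $\Z$ and $f$. Indeed, such an element $\pi$ is the supremum for $\preceq$, and every $f$ preserves it.

We argue by induction on $\dim H$. If some projection other than $0$ and $1$ commutes with the range of $\pi_n$ for all large $n$, then we decompose $H$ and apply the induction hypothesis and Lemma \ref{lem:sums}. Assume otherwise, and let $a$ be a value of $\pi_n$. For $m\geq n$, the projections $\pi_m(\{d:d\geq a\})$ are nonzero, and they increase with $m$. They are eventually equal to one projection, which commutes with the range of $\pi_m$ for all large $m$ and must therefore be $1$. Passing to a subsequence, we may thus assume that every value of $\pi_n$ is below every value of $\pi_{n+1}$. Choose a value $a_n$ of each $\pi_n$. By axiom (2), $\pi_n\preceq a_{n+1}\preceq\pi_{n+2}$ in $(`D)(H)$. Hence, by Lemma \ref{lem:sums} and the continuity of $f$, the point $\pi=\sup_na_n$ has the required property.
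\end{proof}

\section{Monoidal closure}

We show that $\mCPO$ is complete, cocomplete and symmetric monoidal closed. The same argument applies to a second category, whose objects are matricial cpos on which quantum operations act.

For a von Neumann algebra $B$ and a finite-dimensional C*-algebra $A$, the normal completely positive subunital maps $B\to A$ form a cpo under the L\"owner order \cite{Selinger,Cho}. Suprema of increasing sequences are limits in norm, because $\|\psi-\varphi\|=\|\psi(1)-\varphi(1)\|$ whenever $\varphi\leq\psi$. Composition and tensor products are continuous. Hence, finite-dimensional C*-algebras and completely positive subunital maps form a symmetric monoidal $\CPO$-enriched category $\FdCP$. We regard $\FdAlg$ as $\CPO$-enriched with the trivial orders, and we write $j\colon\FdAlg\to\FdCP$ for the inclusion, which is a strict symmetric monoidal functor. We tacitly replace both categories by small equivalent ones.

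\begin{definition}
Let $\cat K$ be $\FdAlg$ or $\FdCP$. We write $[\cat K,\CPO]$ for the category of $\CPO$-enriched functors $\cat K\to\CPO$, and $\Lex(\cat K)$ for the full subcategory of those functors whose restrictions to $\FdAlg$ preserve finite limits. We identify $\mCPO$ with $\Lex(\FdAlg)$ by Proposition \ref{prop:lex}, and we define $\Conv:=\Lex(\FdCP)$.
\end{definition}

We use the following standard facts. The category $[\cat K,\CPO]$ is symmetric monoidal closed for Day convolution $\circledast$ \cite{Day1}. Its unit is $\cat K(\CC,-)$. The morphisms $M\circledast M'\to N$ are the families of continuous maps $M(A)\times M'(B)\to N(A\otimes B)$ that are natural in $A$ and $B$. The value of the inner hom $[M,N]$ at $A$ is the cpo of natural transformations $M\to N(A\otimes-)$. Finally, Day's reflection theorem \cite{Day2} states that if a replete full reflective subcategory of a symmetric monoidal closed category contains $[M,N]$ whenever it contains $N$, then it is symmetric monoidal closed, its monoidal product is the reflection of the given one, and the reflector is strong symmetric monoidal.

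\begin{lemma}\label{lem:Day}
The subcategory $\Lex(\cat K)$ of $[\cat K,\CPO]$ is reflective. It is complete, cocomplete and symmetric monoidal closed, and the reflector is strong symmetric monoidal.
\end{lemma}

\begin{proof}
The category $\CPO$ is locally $\aleph_1$-presentable \cite[Chapter 1]{AdamekRosicky}. So is $[\cat K,\CPO]$, because it is cocomplete and the functors $D\times\cat K(A,-)$, with $D$ an $\aleph_1$-presentable cpo, form a strong generator of $\aleph_1$-presentable objects. Limits and colimits in $[\cat K,\CPO]$ are computed pointwise, and finite limits commute with $\aleph_1$-directed colimits in $\CPO$. Hence, $\Lex(\cat K)$ is closed under limits and $\aleph_1$-directed colimits. A full subcategory of a locally $\aleph_1$-presentable category with these two properties is reflective \cite[Theorem 2.48]{AdamekRosicky}, and it is therefore complete and cocomplete.

Let $N$ be in $\Lex(\cat K)$. For each $B$, the endofunctor $(-)\otimes B$ of $\FdAlg$ preserves finite limits, since the tensor product of vector spaces is exact. Thus, $A\mapsto N(A\otimes-)$ sends finite limits in $\FdAlg$ to limits in $[\cat K,\CPO]$. Forming the cpo of natural transformations out of a fixed functor $M$ preserves limits, so $[M,N]$ is in $\Lex(\cat K)$. We apply Day's reflection theorem.
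\end{proof}

We write $\otimes$ for the monoidal product of $\Lex(\cat K)$.

\begin{theorem}\label{thm:closed}
The category $\mCPO$ is complete, cocomplete and symmetric monoidal closed. The full embeddings $\qSet\to\mCPO$ and $\CPO\to\mCPO$ are strong symmetric monoidal.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lem:Day}. Let $\X$ and $\Y$ be trivially ordered. A morphism $\X\otimes\Y\to\Z$ is a natural family of maps $\X(A)\times\Y(B)\to\Z(A\otimes B)$, continuity being automatic. By Equation (\ref{eq:colimit}) in the appendix and the Yoneda lemma, such a family amounts to an element of $\Z(X\otimes Y)$ for each atom $X$ of $\X$ and each atom $Y$ of $\Y$, that is, to a function $\X\times\Y\to\Z$. Thus, $\X\otimes\Y\cong\X\times\Y$. The universal family is $(\pi,\rho)\mapsto\pi\otimes\rho$, which is compatible with the associators, the unitors and the symmetries.

The constant functor with value $D$ is $D\times\FdAlg(\CC,-)$. The passage from $D$ to this functor is therefore strong symmetric monoidal and left adjoint to evaluation at $\CC$. Its composite with the reflector is strong symmetric monoidal, and it is isomorphic to $D\mapsto\widehat D$ by Proposition \ref{prop:classical} and the uniqueness of adjoints.
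\end{proof}

\section{Quantum probabilistic power domain}

We construct the monad $\qVal$, and we compute it on quantum sets and on domains. Let $U\colon\Conv\to\mCPO$ be restriction along $j$.

\begin{proposition}\label{prop:monad}
The functor $U$ has a strong symmetric monoidal left adjoint $\Free$. Hence, $\qVal:=U\circ\Free$ is a commutative monad on $\mCPO$.
\end{proposition}

\begin{proof}
Let $L$ and $L'$ be the reflectors onto $\mCPO$ and $\Conv$. The left Kan extension $\Lan_j\colon[\FdAlg,\CPO]\to[\FdCP,\CPO]$ is left adjoint to restriction along $j$, and it is strong symmetric monoidal because $j$ is \cite{ImKelly}. Thus, $L'\circ\Lan_j$ is strong symmetric monoidal. Its restriction $\Free$ to $\mCPO$ is left adjoint to $U$. The right adjoint of $L'\circ\Lan_j$ takes its values in $\mCPO$, so $L'\circ\Lan_j$ inverts each reflection morphism $M\to L(M)$. In particular, it inverts the morphisms $\X\circledast\Y\to\X\otimes\Y$ that make the inclusion of $\mCPO$ lax symmetric monoidal. The monoidal unit already lies in $\mCPO$. Therefore, $\Free$ is strong symmetric monoidal. The adjunction is then symmetric monoidal \cite{Kelly}, and its monad is commutative \cite{Kock}.
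\end{proof}

For a quantum set $\Y$, let $C_\Y(A)$ be the cpo of normal completely positive subunital maps $\ell^\infty(\Y)\to A$. This is a $\CPO$-enriched functor of $A\in\FdCP$. Maps into a direct sum are pairs of maps, and maps into a unital subalgebra are maps whose range lies in that subalgebra, with the same order in each case. Hence, $C_\Y$ is an object of $\Conv$.

\begin{theorem}\label{thm:channels}
For each trivially ordered quantum set $\Y$, the inclusions $\Y(A)\subseteq C_\Y(A)$ exhibit $C_\Y$ as $\Free(\Y)$. Consequently, for trivially ordered quantum sets $\X$ and $\Y$, the morphisms $\X\to\qVal(\Y)$ are the normal completely positive subunital maps $\ell^\infty(\Y)\to\ell^\infty(\X)$. The pointwise order is the L\"owner order, and Kleisli composition and the monoidal product are the composition and the tensor product of these maps.
\end{theorem}

\begin{proof}
For a finite set $I$ of atoms of $\Y$, let $A_I=\bigoplus_{Y\in I}L(Y)$. Let $p_I\in\Y(A_I)$ be the projection, and let $\iota_I\colon A_I\to\ell^\infty(\Y)$ be the inclusion, which is completely positive and subunital. Let $M$ be in $\Conv$, and let $f\colon\Y\to U(M)$ be a morphism. For $\varphi\in C_\Y(A)$, define
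\[
g_I(\varphi)=M(\varphi\circ\iota_I)(f(p_I))\in M(A).
\]
Each $g_I$ is continuous and natural in $A\in\FdCP$.

Let $I\subseteq J$, and let $q\colon A_J\to A_I$ be the projection. We have $f(p_I)=M(q)(f(p_J))$ and $\varphi\circ\iota_I\circ q\leq\varphi\circ\iota_J$. Hence $g_I(\varphi)\leq g_J(\varphi)$, with equality if $\varphi$ vanishes on the summands indexed by $J\setminus I$. Since $A$ is finite-dimensional, $\varphi$ vanishes on all but countably many summands. The directed family of the elements $g_I(\varphi)$ thus has a cofinal sequence, and so it has a supremum $g(\varphi)$. The maps $g$ are continuous because suprema commute with each other. They are natural because each map $M(\psi)$ is continuous.

If $\pi\in\Y(A)$, then for all large $I$, the map $\pi\circ\iota_I$ is a unital $*$-homomorphism and $\pi=\pi\circ\iota_I\circ p_I$, so $g_I(\pi)=f(\pi)$. Thus, $g$ extends $f$. Any morphism $C_\Y\to M$ that extends $f$ must send $\varphi\circ\iota_I\circ p_I$ to $g_I(\varphi)$, by naturality. Since $\varphi$ is normal, it is the supremum of a cofinal sequence of the maps $\varphi\circ\iota_I\circ p_I$. Therefore, $g$ is the only extension, and $C_\Y\cong\Free(\Y)$.

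A morphism $\X\to U(C_\Y)$ is an element of $C_\Y(L(X))$ for each atom $X$ of $\X$, that is, a normal completely positive subunital map $\varphi\colon\ell^\infty(\Y)\to\ell^\infty(\X)$. The L\"owner order on such maps is the componentwise order. The morphism $C_\X\to C_\Y$ given by $\psi\mapsto\psi\circ\varphi$ extends this morphism, so it is its Kleisli extension. Finally, the canonical isomorphism $C_\X\otimes C_\Y\to C_{\X\times\Y}$ is determined by its restriction $(\pi,\rho)\mapsto\pi\otimes\rho$ to $\X\otimes\Y$. The family $(\varphi,\psi)\mapsto\varphi\otimes\psi$ is continuous and natural, and it has the same restriction. Hence, it is that isomorphism.
\end{proof}

Thus, the underlying quantum set of $\qVal(\Y)$ is the value at $\Y$ of the quantum subdistribution monad, and $\qVal(\mathbf 1)$ is the matricial cpo of Example \ref{ex:effects}.

By a \emph{countably based domain}, we mean a continuous dcpo with a countable basis. A map between two such domains is Scott continuous if and only if it is continuous in our sense \cite[Section 2.2]{AbramskyJung}. For a countably based domain $D$, the power domain $\Val(D)$ is the set of continuous valuations of total mass at most $1$ on the Scott open subsets of $D$, ordered pointwise. A valuation is \emph{simple} if it is a finite sum $\sum_ir_i\delta_{a_i}$ of multiples of point valuations. We use three results of Jones \cite[Chapters 4 and 5]{Jones}, where $\ll$ is the way-below relation.
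\begin{itemize}
\item[(V1)] $\Val(D)$ is a continuous dcpo with a countable basis of simple valuations.
\item[(V2)] If $\sum_ir_i\delta_{a_i}\leq\sum_ks_k\delta_{b_k}$, then there are numbers $t_{ik}\geq0$, vanishing unless $a_i\leq b_k$, such that $\sum_kt_{ik}=r_i$ and $\sum_it_{ik}\leq s_k$.
\item[(V3)] If $0\leq\lambda<1$ and $a_i'\ll a_i$ for each $i$, then $\sum_i\lambda r_i\delta_{a_i'}\ll\sum_ir_i\delta_{a_i}$.
\end{itemize}

A \emph{substate} is a morphism $A\to\CC$ of $\FdCP$. For each object $M$ of $\Conv$, a substate $r=(r_1,\dots,r_n)$ on $\CC^n$ induces a map $M(\CC)^n\cong M(\CC^n)\to M(\CC)$, which we write as $(m_i)\mapsto\sum_ir_im_i$. These \emph{subconvex combinations} satisfy the usual equations, because $M$ is a functor that preserves finite products. They are continuous in both $(r_i)$ and $(m_i)$, because $M$ is enriched. Morphisms of $\Conv$ preserve them.

\begin{theorem}\label{thm:valuations}
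Let $D$ be a countably based domain. There is an isomorphism of cpos $\qVal(\widehat D)(\CC)\cong\Val(D)$ that preserves subconvex combinations and identifies the unit of $\qVal$ with the map $d\mapsto\delta_d$. Consequently, the Kleisli categories of $\qVal$ and of $\Val$, restricted to countably based domains, are isomorphic as order-enriched categories.
\end{theorem}

\begin{proof}
Let $M=\Free(\widehat D)$, and let $\eta\colon D\to M(\CC)$ be the unit. By Proposition \ref{prop:classical}, for each $N$ in $\Conv$, every continuous map $D\to N(\CC)$ extends along $\eta$ to a unique morphism $M\to N$.

We first construct a map $M(\CC)\to\Val(D)$. Let $N(A)$ be the set of maps $\nu$ from the Scott open subsets of $D$ to $\{a\in A:0\leq a\leq1\}$ such that $\sigma\circ\nu\in\Val(D)$ for every substate $\sigma$ on $A$. It is a cpo for the pointwise order, with suprema given by pointwise limits, and postcomposition makes $N$ an enriched functor on $\FdCP$. The following two facts about substates show that $N$ is in $\Conv$:
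\begin{itemize}
\item[(S1)] a substate on a finite direct sum is a subconvex combination of substates on the summands;
\item[(S2)] a substate on a unital subalgebra extends to a substate on the whole algebra.
\end{itemize}
Since $N(\CC)=\Val(D)$, we obtain a continuous map $g\colon M(\CC)\to\Val(D)$ that preserves subconvex combinations and satisfies $g(\eta(d))=\delta_d$.

Next, we construct a right inverse of $g$, following Jones's argument for the freeness of $\Val(D)$. On simple valuations, let $h_0(\sum_ir_i\delta_{a_i})=\sum_ir_i\eta(a_i)$. In the situation of (V2),
\[
\sum_ir_i\eta(a_i)=\sum_{i,k}t_{ik}\eta(a_i)\leq\sum_{i,k}t_{ik}\eta(b_k)\leq\sum_ks_k\eta(b_k),
\]
so $h_0$ is well defined and monotone. By (V1), the simple valuations that are way below a given $\nu\in\Val(D)$ form a directed set with a cofinal sequence, and we define
\[
h(\nu)=\sup\{h_0(\mu):\mu\text{ is simple and }\mu\ll\nu\}.
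\]
The map $h$ is continuous by the interpolation property of $\ll$. Let $\nu=\sum_ir_i\delta_{a_i}$ be simple. Then $h(\nu)\leq h_0(\nu)$ by monotonicity. For each $i$, choose an increasing sequence of elements $a_{in}\ll a_i$ with supremum $a_i$. By (V3),
\[
h_0(\nu)=\sup_n\sum_i(1-2^{-n})r_i\eta(a_{in})\leq h(\nu).
\]
Thus, $h$ extends $h_0$. Every valuation is the supremum of an increasing sequence of simple ones, so $h$ preserves subconvex combinations, and $g\circ h$ is the identity.

We now show that $h$ is surjective. Its image $K_0=\{m\in M(\CC):h(g(m))=m\}$ contains $\eta(D)$, and it is closed under subconvex combinations and under suprema of increasing sequences. Define
\[
M_0(A)=\{m\in M(A):M(\sigma)(m)\in K_0\text{ for every substate }\sigma\text{ on }A\}.
\]
These subsets are closed under suprema of increasing sequences and under the action of $\FdCP$, and $M_0(\CC)=K_0$. By (S1), an element of $M(A_1\oplus\dots\oplus A_n)$ lies in $M_0$ if all of its components do. By (S2), for each unital subalgebra $B\subseteq A$, an element of $M(B)$ lies in $M_0(B)$ if its image lies in $M_0(A)$. Hence, $M_0$ preserves finite products and equalizers of $\FdAlg$, so it is in $\Conv$. The map $\eta\colon D\to M_0(\CC)$ extends to a morphism $M\to M_0$, whose composite with the inclusion $M_0\to M$ is the identity by uniqueness. Therefore, $K_0=M(\CC)$, and $g$ is an isomorphism.

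Finally, let $D'$ be another countably based domain. By Proposition \ref{prop:classical}, the morphisms $\widehat D\to\qVal(\widehat{D'})$ are the continuous maps $f\colon D\to\Val(D')$. By axiom (2) of Definition \ref{def:matricial}, they are ordered pointwise on $D$. On points, the Kleisli extension of $f$ is a continuous map $\Val(D)\to\Val(D')$ that preserves subconvex combinations and sends $\delta_d$ to $f(d)$. The Kleisli extension of Jones and Plotkin has the same properties, and by (V1) there is only one such map.
\end{proof}

The category $\Conv$ also has the structure that is used to interpret recursive types. It is complete, and it is $\CPO$-enriched for the pointwise order. The functor $\FdCP(0,-)$, whose values are singletons, is a zero object. Zero morphisms are least, because the zero map on each algebra $A$ factors through the algebra $0$ and is below the identity on $A$. Hence, the method of Smyth and Plotkin \cite{SmythPlotkin} for solving recursive domain equations applies to locally continuous functors on $\Conv$.

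\appendix

\section{Quantum sets as functors}

We record a description of $\qSet$ in terms of $\FdAlg$. The argument is an instance of Grothendieck's method of pro-representing a functor by minimal pairs \cite{Grothendieck}. A normal $*$-homomorphism from $\ell^\infty(\X)$ to a finite-dimensional algebra vanishes on all but finitely many summands. Hence,
\begin{equation}\label{eq:colimit}
\X(A)=\varinjlim_I\FdAlg(A_I,A),
\end{equation}
where $I$ ranges over the finite sets of atoms of $\X$ and $A_I=\bigoplus_{X\in I}L(X)$.

\begin{proposition}\label{prop:representable}
The assignment $\X\mapsto\X(-)$ is an equivalence between $\qSet$ and the category of those functors $\FdAlg\to\Set$ that preserve finite limits.
\end{proposition}

\begin{proof}
By Equation (\ref{eq:colimit}) and the Yoneda lemma, the natural transformations $\X(-)\to\Y(-)$ form the set $\varprojlim_I\Y(A_I)=\prod_X\Y(L(X))$. This is the set of unital normal $*$-homomorphisms $\ell^\infty(\Y)\to\ell^\infty(\X)$. The assignment is therefore fully faithful \cite[Theorem 7.4]{Kornell}.

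Let $\Phi\colon\FdAlg\to\Set$ preserve finite limits. Call $x\in\Phi(A)$ \emph{minimal} if it is not in the image of $\Phi(B)$ for any proper unital $*$-subalgebra $B\subseteq A$. Choose a representative $x_i\in\Phi(L(X_i))$ from each unitary equivalence class of minimal elements over nonzero full matrix algebras, using pairwise distinct Hilbert spaces $X_i$. Let $\X$ be the quantum set with these atoms. For a finite set $I$ of indices, let $x_I\in\Phi(A_I)$ be the element with components $x_i$. By Equation (\ref{eq:colimit}), the maps $f\mapsto\Phi(f)(x_I)$, for $f\colon A_I\to A$, define a natural transformation $\theta\colon\X(-)\to\Phi$.

We claim that $x_I$ is minimal. Assume that it is the image of $y\in\Phi(B)$ for a unital $*$-subalgebra $B\subseteq A_I$. Each coordinate projection $B\to L(X_i)$ sends $y$ to $x_i$. It is surjective because $x_i$ is minimal. These irreducible representations of $B$ are pairwise inequivalent because the elements $x_i$ are. Hence, $B=A_I$. Now, if $f,f'\colon A_I\to A$ satisfy $\Phi(f)(x_I)=\Phi(f')(x_I)$, then $x_I$ comes from the equalizer of $f$ and $f'$, and so $f=f'$. Thus, $\theta$ is injective.

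Every element of $\Phi(A)$ is the image of a minimal element $y\in\Phi(B)$, as we see by choosing a subalgebra $B$ of least possible dimension. Since $\Phi$ preserves finite products, the component of $y$ over each simple summand of $B$ is minimal, and it is therefore unitarily equivalent to some $x_i$. These unitary equivalences assemble into a morphism $f\colon A_I\to B$, for some finite $I$, with $\Phi(f)(x_I)=y$. Thus, $\theta$ is surjective.
\end{proof}

\end{document}
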